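\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{ntn}{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bl}{\bm{l}}
\newcommand{\muu}{\mu_{\langle u\rangle}}
\newcommand{\fHKE}{\textup{fHKE}}
\DeclareMathOperator{\diam}{diam}

\title{\bfseries On singularity of energy measures on thin scale irregular
Sierpi\'nski gaskets: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kajino proved that every thin scale irregular Sierpi\'nski gasket satisfies full
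off-diagonal heat kernel estimates and has singular energy measures, and that its
space-time scale function can be arbitrarily close to the Gaussian one. We give a
shorter proof of all three statements. The singularity comes from Kirchhoff's voltage
law. The currents along the three sides of a cell add up to zero, so they cannot all
have the same non-zero size. As a result, each step of harmonic extension contracts the
normalized sum of the square roots of the cell energies by the factor $71/72$. This
treats every function of finite energy directly, with no harmonic extension matrices and
no martingale criterion. The volume and resistance bounds behind the heat kernel
estimates follow from a single count of cells.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(\E,\F)$ be a strongly local regular symmetric Dirichlet form on $L^2(K,m)$, where
$(K,d)$ is a metric space. In this paper $K$ will be compact and $\F$ will be an algebra
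of continuous functions. The \emph{energy measure} $\muu$ of $u\in\F$ is then the Borel
measure determined by
\begin{equation}\label{eq:energy-measure}
\int_K f\,d\muu=\E(u,fu)-\tfrac12\E(u^2,f),\qquad f\in\F.
\end{equation}
On fractals it tends to be singular with respect to $m$. This was discovered by Kusuoka
\cite{Kus}, and was established for further self-similar forms in \cite{BST,Hin,HN} and
for inhomogeneous gaskets with finitely many subdivision patterns in \cite{HY}.

Kajino and Murugan \cite{KM} related the phenomenon to the heat kernel. Call a
homeomorphism $\Psi$ of $[0,\infty)$ a \emph{scale function} if, for some $C\ge1$ and
$1<\beta_0\le\beta_1$,
\begin{equation}\label{eq:scale}
C^{-1}\lambda^{\beta_1}\le\Psi(\lambda r)/\Psi(r)\le C\lambda^{\beta_0},
\qquad r>0,\ 0<\lambda\le1.
\end{equation}
Put $\Phi_\Psi(s):=\sup_{r>0}(s/r-1/\Psi(r))$. The \emph{full off-diagonal heat kernel
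estimates} $\fHKE(\Psi)$ say that the semigroup of $(\E,\F)$ has an integral kernel $p_t$
with
\[
\frac{c_1\exp\bigl(-c_2t\Phi_\Psi(d(x,y)/t)\bigr)}{m(B(x,\Psi^{-1}(t)))}\le p_t(x,y)\le
\frac{c_3\exp\bigl(-c_4t\Phi_\Psi(d(x,y)/t)\bigr)}{m(B(x,\Psi^{-1}(t)))}
\]
for every $t>0$ and $m$-a.e.\ $x,y$, where $c_1,\dots,c_4$ are positive constants. By
\cite[Theorem 2.13]{KM}, these estimates force singularity when
\begin{equation}\label{eq:KM}
\liminf_{\lambda\to\infty}\liminf_{r\downarrow0}\lambda^2\Psi(r/\lambda)/\Psi(r)=0;
\end{equation}
see \cite{Yan,AE} for analogues for $p$-energies. Whether $\Psi(r)/r^2\to0$ is already
enough is the subject of \cite[Conjecture 2.15]{KM}. To test this, Kajino \cite{Kaj}
studied a family of fractals suggested by Barlow, the \emph{thin scale irregular
Sierpi\'nski gaskets}. They are indexed by sequences $\bl=(l_n)_{n\ge1}$ of integers
$l_n\ge5$, and their scale functions $\Psi_{\bl}$ violate \eqref{eq:KM} when
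$l_n\to\infty$. His results are as follows; the definitions are recalled in
Sections~\ref{sec:gaskets} and~\ref{sec:HK}.

\begin{thm}[{\cite[Theorems 3.3, 4.3, 5.1 and Proposition 5.2]{Kaj}}]\label{thm:main}
Let $(K,d,m,\E,\F)$ be the gasket with parameter $\bl$ and its canonical structure.
\begin{enumerate}
\item[\textup{(1)}] For every $\bl$, the estimates $\fHKE(\Psi_{\bl})$ hold.
\item[\textup{(2)}] For every $\bl$ and every $u\in\F$, we have $\muu\perp m$.
\item[\textup{(3)}] Let $\eta$ be an increasing homeomorphism of $[0,1]$ with
\begin{equation}\label{eq:eta}
\sum_{n=1}^\infty\frac{\eta^{-1}(2^{-n})}{\eta^{-1}(2^{1-n})}<\infty,
\end{equation}
and put $\Psi_\eta(r):=r^2\eta(r\wedge1)$. Then there is $\bl$ with
$\sum_nl_n^{-1}<\infty$ such that $\Psi_{\bl}\asymp\Psi_\eta$ on $(0,\infty)$ and
$\fHKE(\Psi_\eta)$ holds. Moreover, for every homeomorphism $\Psi$ of $[0,\infty)$ with
$\lim_{r\downarrow0}\Psi(r)/r^2=0$, one can find such an $\eta$ with
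$\eta(r)\gtrsim\Psi(r)/r^2$ on $(0,1]$.
\end{enumerate}
\end{thm}

The purpose of this paper is to prove Theorem~\ref{thm:main} more simply. The main change
concerns (2), for which we know of no proof for general $\bl$ other than Kajino's. That
proof reduces to piecewise harmonic functions and computes their extension matrices. It
then bounds a conditional Hellinger sum on those cells whose previous digit is favourable
\cite[Proposition 4.9]{Kaj}, produces infinitely many such digits by the second
Borel--Cantelli lemma, and applies Hino's singularity criterion for filtered probability
spaces \cite[Theorem 4.1]{Hin}. We observe that a uniform gain occurs in \emph{every} cell
and for \emph{all} boundary values, just because three currents add up to zero. The
Hellinger sums $\sigma_n(u)$ of the discrete energies $\E_n(u)$ therefore satisfy
\[
\sigma_{n+1}(u)\le\tfrac{71}{72}\,\sigma_n(u)+\bigl(\E_{n+1}(u)-\E_n(u)\bigr)^{1/2}
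\]
for every $u\in\F$, and (2) follows in a few lines. The use of Hellinger sums goes back to
Kakutani \cite{Kak}, and their use for energy measures is taken from \cite{Hin,HN,HY,Kaj}.
The error term above is a one-step version of the usual approximation by piecewise
harmonic functions.

For (1) and (3) we keep Kajino's strategy, which for (1) builds on \cite{BH,Kig12}, and
shorten its execution. One count of cells gives the volume bounds, the resistance bounds
and the identification of the resistance completion, and no two-sided comparison of $d$
with the Euclidean metric is needed. In (3), rounding to powers of $5$ replaces a
recursive choice of $\bl$. No result of \cite{Kaj} is used. From outside we take only the
basic theory of resistance forms \cite{Kig01} and, for (1), the same general heat kernel
theorem of Kigami on which \cite{Kaj} relies (Theorem~\ref{thm:Kigami}).

Section~\ref{sec:gaskets} constructs the gaskets and their Dirichlet forms.
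Sections~\ref{sec:HK}, \ref{sec:sing} and~\ref{sec:slow} prove parts (1), (2) and (3) of
Theorem~\ref{thm:main}, respectively. Section~\ref{sec:sing} does not depend on
Section~\ref{sec:HK}.

\begin{ntn}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if
$A\lesssim B\lesssim A$. The constants are absolute, except that they may depend on a
given function $\Psi$ or $\eta$. The open $d$-ball is denoted by $B(x,r)$, and the minimum
and maximum of $a,b$ by $a\wedge b$ and $a\vee b$. For a symmetric bilinear form we
abbreviate $\E(u,u)$ to $\E(u)$. Empty products equal $1$.
\end{ntn}

\section{The gaskets and their Dirichlet forms}\label{sec:gaskets}

We fix a sequence $\bl=(l_n)_{n\ge1}$ of integers $l_n\ge5$. The objects defined in this
section are those of \cite[Section 2]{Kaj}, indexed by triangles instead of words.

\begin{dfn}\label{dfn:gasket}
Let $l\ge5$. Cut a closed equilateral triangle $T$ into $l^2$ congruent equilateral
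triangles. The $3l-3$ of them that have a side on $\partial T$ are the
\emph{$l$-children} of $T$. They form three \emph{rows} of $l$ triangles, one along each
side of $T$. Let $\T_0$ consist of one triangle of side $1$, and let $\T_n$ consist of the
$l_n$-children of the members of $\T_{n-1}$. The \emph{thin scale irregular Sierpi\'nski
gasket} with parameter $\bl$ is
\[
K:=\bigcap_{n\ge0}\bigcup_{T\in\T_n}T.
\]
The sets $K\cap T$, $T\in\T_n$, are its \emph{$n$-cells}. Let $V(T)$ be the vertex set of
$T$, and put $V_n:=\bigcup_{T\in\T_n}V(T)$, $V_*:=\bigcup_nV_n$ and
\[
a_n:=\prod_{k=1}^nl_k^{-1},\qquad M_n:=\prod_{k=1}^n(3l_k-3),\qquad
R_n:=\prod_{k=1}^nr_{l_k},\quad\text{where }r_l:=\frac9{6l+1}.
\]
Let $d(x,y)$ be the infimum of the Euclidean lengths of the paths in $K$ from $x$ to $y$.
Let $m$ be the law of the limit point of a nested sequence of triangles in which each
child is chosen uniformly at random.
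\end{dfn}

The $M_n$ members of $\T_n$ are equally oriented triangles of a lattice of mesh $a_n$, so
two of them meet at most in a common vertex. Their sides lie in $K$, and the sets $V_n$
increase to a dense subset of $K$. The measure $m$ has no atoms and gives mass $1/M_n$ to
each $n$-cell.

For a function $u$ defined on $V(T)$, let $Q_T(u)$ be the sum of $(u(p)-u(q))^2$ over the
three sides $pq$ of $T$. The next lemma contains the only network computation of the
paper. Its first part is Kajino's; the second part is what drives Section~\ref{sec:sing}.

\begin{lem}\label{lem:ring}
Let $l\ge5$, let $T_1,\dots,T_{3l-3}$ be the $l$-children of a triangle $T$, and let
$u\colon V(T)\to\mathbb R$. Let $h$ be the extension of $u$ to $\bigcup_iV(T_i)$ that
minimizes $\sum_iQ_{T_i}(h)$.
\begin{enumerate}
\item[\textup{(1)}] $\sum_iQ_{T_i}(h)=r_lQ_T(u)$.
\item[\textup{(2)}] There are $\alpha,\alpha'\ge0$ and three disjoint families of $l-4$
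children each, on which $Q_{T_i}(h)^{1/2}$ equals $\alpha$, $\alpha'$ and
$\alpha+\alpha'$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Place a unit resistor on each side of each child, so that $h$ is the potential with
boundary values $u$. By the $\Delta$--Y rule \cite[Lemma 2.1.15]{Kig01}, a triangle of
resistors of resistance $b$ is equivalent to a star with three legs of resistance $b/3$.

At each corner of $T$, the corner child and its two neighbours touch pairwise. Replacing
each of the three by a star gives a triangle with sides $\frac23$ and with a leg $\frac13$
at each vertex. This block is thus equivalent to a star with legs
$\frac13+\frac29=\frac59$. In each row there remain $l-4$ \emph{middle} children. The
inner vertex of a middle child lies in no other child, so the middle children of a row act
as resistors $\frac23$ in series.

The network has become a cycle of three arcs, each of resistance
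$b=\frac23(l-4)+\frac{10}9$, joined to $V(T)$ by three legs $\frac59$. This is equivalent
to a star with legs $\frac59+\frac b3=\frac1{3r_l}$, hence to a triangle with sides
$1/r_l$, which proves (1).

Let $J_1,J_2,J_3$ be the currents in the three arcs, oriented around the cycle. The
potential drops $bJ_1,bJ_2,bJ_3$ add up to zero, so one of $|J_1|,|J_2|,|J_3|$ is the sum
of the other two. Each middle child on the $j$th arc has energy
$Q_{T_i}(h)=\frac23J_j^2$, and (2) follows.
\end{proof}

For $T\in\T_n$ and a function $u$ defined on $V_n$, put
\[
e_T(u):=Q_T(u)/R_n,\qquad \E_n(u):=\sum_{T\in\T_n}e_T(u).
\]
Applying Lemma~\ref{lem:ring} in every $T\in\T_n$ extends $u|_{V_n}$ to a function $H_nu$
on $V_{n+1}$, its \emph{harmonic extension}. It satisfies $\E_{n+1}(H_nu)=\E_n(u)$ and
minimizes $\E_{n+1}$ among all extensions, so it is $\E_{n+1}$-orthogonal to the functions
vanishing on $V_n$. Consequently, for $u\colon V_*\to\mathbb R$,
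\begin{gather}
\E_{n+1}(u-H_nu)=\E_{n+1}(u)-\E_n(u),\label{eq:pythagoras}\\
e_T(u)\le\sum_{T'\in\T_k,\ T'\subset T}e_{T'}(u)\qquad(T\in\T_n,\ k\ge n).\label{eq:monotone}
\end{gather}
Define $\E(u):=\lim_n\E_n(u)$ and $\F:=\{u\colon V_*\to\mathbb R\mid\E(u)<\infty\}$. Like
every limit of finite connected networks that are compatible under minimal extension,
$(\E,\F)$ is a resistance form on $V_*$ \cite[Section 2.2, in particular Theorem
2.2.6]{Kig01}. That is, $\F$ modulo constants is a Hilbert space under $\E$, the unit
contraction does not increase $\E$, and
\[
R(x,y):=\sup\{(u(x)-u(y))^2\mid u\in\F,\ \E(u)\le1\}
\]
is a metric. To pass from $V_*$ to $K$ we compare $R$ with $d$.

\begin{lem}\label{lem:diam}
Put $D:=14$. For $T\in\T_n$, the $d$-diameter of $K\cap T$ is at most $Da_n$, and the
$R$-diameter of $V_*\cap T$ is at most $DR_n$.
\end{lem}

\begin{proof}
Let $(\delta,\delta_k)$ be either $(d,a_k)$ or $(R,R_k)$. In both cases, two vertices of a
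triangle in $\T_k$ are within $\delta$-distance $\delta_k$; for $R$ this is because
$Q_{T'}(u)\le R_k\E(u)$ for $T'\in\T_k$. Also $l_{k+1}\delta_{k+1}\le\frac32\delta_k$, so
$\delta_{k+1}\le\frac3{10}\delta_k$.

Given $x$ in the set concerned and $p\in V(T)$, choose triangles
$T=T_n\supset T_{n+1}\supset\cdots$ containing $x$, with $T_k\in\T_k$. Choose
$p_k\in V(T_k)$ with $p_n=p$, and with $p_k=x$ for large $k$ if $x\in V_*$. The children of
$T_k$ have connected union, so $p_k$ and $p_{k+1}$ are joined by at most $3l_{k+1}$ sides
of children. Hence
\[
\delta(p,x)\le\sum_{k\ge n}3l_{k+1}\delta_{k+1}\le\tfrac92\cdot\tfrac{10}7\,\delta_n<7\delta_n.
\]
When $\delta=d$ and $x\notin V_*$, the first inequality comes from concatenating the
infinitely many polygonal paths, which converge to $x$.
\end{proof}

The $n$-cells containing a point form a Euclidean neighbourhood of it in $K$, and $d$
dominates the Euclidean distance. So, by Lemma~\ref{lem:diam}, $d$ induces the Euclidean
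topology. Thus $(K,d)$ is a compact length space, and hence geodesic.

Let $v$ and $\rho$ be the increasing homeomorphisms of $[0,1]$ that are affine on each
$[a_n,a_{n-1}]$ and satisfy $v(a_n)=1/M_n$ and $\rho(a_n)=R_n$ for all $n\ge0$. On
$[a_n,a_{n-1}]$ the functions $v(s)/s$ and $\rho(s)/s$ are monotone. They change by the
factors $(3l_n-3)/l_n\in[2,3]$ and $(l_nr_{l_n})^{-1}\in[\frac23,1]$, respectively.
Therefore
\begin{equation}\label{eq:v-rho}
v(s)\asymp\frac s{a_nM_n},\qquad\rho(s)\asymp\frac{sR_n}{a_n}\qquad(a_n\le s\le a_{n-1}).
\end{equation}

\begin{prop}\label{prop:estimates}
Put $\kappa:=3D$. Then
\begin{align}
m(B(x,r))&\asymp v(r/\kappa)&&(x\in K,\ 0<r\le\diam K),\label{eq:volume}\\
R(x,y)&\asymp\rho(d(x,y)/\kappa)&&(x,y\in V_*).\label{eq:resistance}
\end{align}
\end{prop}

\begin{proof}
Let $x\in K$ and $0<r\le\diam K$. As $\diam K\le D$, there is $n\ge1$ with
$a_n\le r/\kappa\le a_{n-1}$. Every $n$-cell then has $d$-diameter at most $r/3$. Let
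$\mathcal N$ be the number of $n$-cells meeting $B(x,2r)$. The Euclidean disc with centre
$x$ and radius $2r\le2\kappa a_{n-1}$ meets a bounded number of triangles of $\T_{n-1}$,
and it meets at most $4r/a_n+2$ children in each of their rows. Hence
\begin{equation}\label{eq:count}
\mathcal N\lesssim r/a_n.
\end{equation}

\emph{Volume.} We have $m(B(x,r))\le\mathcal N/M_n$. Conversely, $d(x,\cdot)$ takes every
value in $[0,r/2]$, and it varies by at most $Da_n$ on an $n$-cell. So at least
$r/(2Da_n)$ of the $n$-cells meet $\{d(x,\cdot)\le r/2\}$, and all of these lie in
$B(x,r)$. Thus $m(B(x,r))\asymp r/(a_nM_n)$, which is \eqref{eq:volume} by
\eqref{eq:v-rho}.

\emph{Resistance.} Now let $x,y\in V_*$ with $d(x,y)=r$. The $n$-cells meeting a geodesic
from $x$ to $y$ contain a chain from $x$ to $y$ of at most $\mathcal N$ cells, in which
consecutive cells share a vertex. By Lemma~\ref{lem:diam},
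$R(x,y)\le\mathcal NDR_n\lesssim rR_n/a_n$.

For the reverse bound put $f:=(d(x,\cdot)\vee\frac r3)\wedge\frac{2r}3$. This function is
$1$-Lipschitz and is constant outside $B(x,r)$, so
$\E_n(f)\le3a_n^2\mathcal N/R_n\lesssim ra_n/R_n$. Repeated harmonic extension of
$f|_{V_n}$ gives $u\in\F$ with $\E(u)=\E_n(f)$. We have $f=r/3$ on an $n$-cell containing
$x$, and $f=2r/3$ on an $n$-cell containing $y$. Harmonic extension preserves constants on
a cell, so $u(y)-u(x)=r/3$. Hence $R(x,y)\ge(r/3)^2/\E(u)\gtrsim rR_n/a_n$, and
\eqref{eq:resistance} follows from \eqref{eq:v-rho}.
\end{proof}

By \eqref{eq:resistance}, the metrics $R$ and $d$ have the same Cauchy sequences in $V_*$,
so the completion of $(V_*,R)$ is $K$ with its usual topology. A resistance form extends
by continuity to the completion, and its resistance metric there is the completed metric
\cite[Theorem 2.3.10]{Kig01}. From now on we regard $\F$ as a subspace of
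$\mathcal C(K)$. Then \eqref{eq:resistance} holds for all $x,y\in K$, and $(\E,\F)$ is
closed in $L^2(K,m)$ by \cite[Theorem 2.4.1]{Kig01}.

The space $\F$ contains the constants and separates points. It is an algebra, since
$\E_n(uw)^{1/2}\le\|u\|_\infty\E_n(w)^{1/2}+\|w\|_\infty\E_n(u)^{1/2}$. So it is dense in
$\mathcal C(K)$ by the Stone--Weierstrass theorem. If $w$ is constant near the support of
$u$, then $\E_n(u,w)=0$ for large $n$. Thus $(\E,\F)$ is a strongly local regular
symmetric Dirichlet form on $L^2(K,m)$.

\section{The scale function and the heat kernel estimates}\label{sec:HK}

We keep $\bl$ fixed, recall the scale function of \cite[Definition 3.1]{Kaj}, and prove
Theorem~\ref{thm:main}(1).

\begin{dfn}\label{dfn:Psi}
Put $\Psi_{\bl}(r):=v(r)\rho(r)$ for $0\le r\le1$ and $\Psi_{\bl}(r):=r^\beta$ for
$r\ge1$, where $\beta:=\inf_n\log_{l_n}((3l_n-3)/r_{l_n})$.
\end{dfn}

Since $l^2<(3l-3)/r_l<2l^2$, we have $\beta\in[2,3]$, and $\beta=2$ if $\bl$ is unbounded.
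By \eqref{eq:v-rho},
\begin{equation}\label{eq:tau}
\Psi_{\bl}(s)\asymp\tau_ns^2\quad(a_n\le s\le a_{n-1}),\qquad
\tau_n:=\frac{R_n}{a_n^2M_n}=\prod_{k=1}^n\frac1{2(1-\frac1{l_k})(1+\frac1{6l_k})}.
\end{equation}
Each factor of $\tau_n$ lies in $(\frac12,\frac23)$. In particular
$\Psi_{\bl}(r)/r^2\to0$ as $r\downarrow0$.

\begin{lem}\label{lem:scale}
$\Psi_{\bl}$ satisfies \eqref{eq:scale} with $\beta_0=2$ and $\beta_1=3$. Moreover,
$\rho(\lambda s)\lesssim\lambda^{1/2}\rho(s)$ for $\lambda,s\in(0,1]$.
\end{lem}

\begin{proof}
Let $s\in(a_n,a_{n-1}]$ and $\lambda s\in(a_{n+j},a_{n+j-1}]$. Since every $l_k$ is at
least $5$, we have $5^j\le5/\lambda$. By \eqref{eq:tau},
$\Psi_{\bl}(\lambda s)/\Psi_{\bl}(s)\asymp\lambda^2\tau_{n+j}/\tau_n$, where
$1\ge\tau_{n+j}/\tau_n\ge2^{-j}\ge\lambda/5$. This proves \eqref{eq:scale} for $r\le1$,
and it extends to all $r$ because $\beta\in[2,3]$. By \eqref{eq:v-rho} and
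$lr_l\le\frac32$,
\[
\rho(\lambda s)/\rho(s)\lesssim\lambda(\tfrac32)^j\le\lambda\,5^{j/2}\le(5\lambda)^{1/2}.\qedhere
\]
\end{proof}

We use the following special case of Kigami's theorem.

\begin{thm}[{\cite[Theorem 15.10, Cases 1 and 2]{Kig12}}]\label{thm:Kigami}
Let $(K,d)$ be a compact geodesic space with more than one point, and let $m$ be a
non-zero finite doubling Borel measure on it. Let $(\E,\F)$ be a resistance form on $K$
whose resistance metric $R$ induces the topology of $d$, and which is a strongly local
regular Dirichlet form on $L^2(K,m)$. Let $\Psi$ be a scale function, and put
$G(x,r):=\Psi(r)/m(B(x,r))$. Suppose that there are $C,\gamma>0$ such that
\begin{equation}\label{eq:DM}
G(x,\lambda r)\le C\lambda^\gamma G(x,r),\qquad C^{-1}G(x,r)\le R(x,y)\le CG(x,r)
\end{equation}
whenever $r=d(x,y)>0$ and $0<\lambda\le1$. Then $\fHKE(\Psi)$ holds.
\end{thm}

\begin{rmk}
The conditions \eqref{eq:DM} give Kigami's (DM1) and (DM2). His uniform perfectness and
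chain conditions hold because $K$ is geodesic, and his condition (ACC) holds by
\cite[Proposition 7.6]{Kig12}. He works with a function $g$ for which $g(r)/r$ is
monotone, and writes the exponent as $\delta/r_0$, where $\delta=d(x,y)$ and
$g(r_0)/r_0=t/\delta$. To obtain the form above, take
$g(r):=r\int_0^r\Psi(s)s^{-2}\,ds\asymp\Psi(r)$. By \eqref{eq:scale} there is a constant
$A$ such that $\delta/r-t/\Psi(r)$ is non-positive for $r\le r_0/A$ and is at least
$\delta/(2r)$ for $r=Ar_0$. Hence $t\Phi_\Psi(\delta/t)\asymp\delta/r_0$. The volume
factors are comparable because $g^{-1}\asymp\Psi^{-1}$ and $m$ is doubling.
\end{rmk}

\begin{thm}\label{thm:HK}
The gasket with parameter $\bl$ satisfies $\fHKE(\Psi)$ for every homeomorphism $\Psi$ of
$[0,\infty)$ with $\Psi\asymp\Psi_{\bl}$, and in particular for $\Psi=\Psi_{\bl}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:scale}, $\Psi$ is a scale function. The function $v=\Psi_{\bl}/\rho$
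satisfies $v(s/2)\gtrsim v(s)$ because $\rho$ is increasing, so $m$ is doubling by
\eqref{eq:volume}. Also by \eqref{eq:volume},
\[
G(x,r)\asymp\Psi_{\bl}(r/\kappa)/v(r/\kappa)=\rho(r/\kappa)\qquad(0<r\le\diam K).
\]
So \eqref{eq:DM} holds with $\gamma=\frac12$, by Lemma~\ref{lem:scale} and
\eqref{eq:resistance}, and Theorem~\ref{thm:Kigami} applies.
\end{proof}

\section{Singularity of the energy measures}\label{sec:sing}

In this section we prove Theorem~\ref{thm:main}(2) for an arbitrary $\bl$. For a function
$u$ defined on $V_n$, put
\[
\sigma_n(u):=\sum_{T\in\T_n}\sqrt{e_T(u)/M_n}.
\]
This is the Hellinger sum of the discrete energy of $u$ against the uniform distribution
on $\T_n$. It is a seminorm in $u$, and $\sigma_n(u)\le\E_n(u)^{1/2}$ by the
Cauchy--Schwarz inequality. The key fact is that harmonic extension contracts it.

\begin{lem}\label{lem:contraction}
$\sigma_{n+1}(H_nu)\le\frac{71}{72}\sigma_n(u)$ for every $n\ge0$ and every
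$u\colon V_n\to\mathbb R$.
\end{lem}

\begin{proof}
Put $l:=l_{n+1}$ and $N:=3l-3$. Fix $T\in\T_n$, with children $T_1,\dots,T_N$. Let
$x_i:=Q_{T_i}(H_nu)^{1/2}$, and define $s\ge0$ by $Ns^2=\sum_ix_i^2$. With
$\alpha,\alpha'$ as in Lemma~\ref{lem:ring}(2),
\[
2s\Bigl(Ns-\sum_ix_i\Bigr)=\sum_i(x_i-s)^2
\ge(l-4)\bigl[(\alpha-s)^2+(\alpha'-s)^2+(\alpha+\alpha'-s)^2\bigr].
\]
The bracket is at least $s^2/3$, because $(\alpha+\alpha'-s)-(\alpha-s)-(\alpha'-s)=s$.
Also $l-4\ge N/12$. Hence, by Lemma~\ref{lem:ring}(1),
\[
\sum_ix_i\le\tfrac{71}{72}Ns=\tfrac{71}{72}\sqrt{Nr_lQ_T(u)}.
\]
Divide by $\sqrt{M_{n+1}R_{n+1}}=\sqrt{Nr_lM_nR_n}$ and sum over $T$.
\end{proof}

The discrete energies control $\muu$ from below, in the following standard way.

\begin{lem}\label{lem:lower}
Let $u\in\F$, $\Lambda\subset\T_n$ and $A:=K\cap\bigcup_{T\in\Lambda}T$. Then
$\muu(K)=\E(u)$ and $\muu(A)\ge\sum_{T\in\Lambda}e_T(u)$.
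\end{lem}

\begin{proof}
For each side $pq$ of each triangle in $\T_k$, place the mass $(u(p)-u(q))^2/(2R_k)$ at
both $p$ and $q$. The resulting measure $\nu_k$ has total mass $\E_k(u)$. Expanding side
by side gives $\int f\,d\nu_k=\E_k(u,fu)-\frac12\E_k(u^2,f)$. As $\F$ is dense in
$\mathcal C(K)$, the measures $\nu_k$ converge weakly, and their limit is the measure
$\muu$ of \eqref{eq:energy-measure}. So $\muu(K)=\E(u)$. Since $A$ is closed,
$\muu(A)\ge\limsup_k\nu_k(A)$, and $\nu_k(A)\ge\sum_{T\in\Lambda}e_T(u)$ for $k\ge n$ by
\eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Let $u\in\F$. By Lemma~\ref{lem:contraction} and \eqref{eq:pythagoras},
\begin{equation}\label{eq:recursion}
\sigma_{n+1}(u)\le\sigma_{n+1}(H_nu)+\sigma_{n+1}(u-H_nu)
\le\tfrac{71}{72}\sigma_n(u)+\bigl(\E_{n+1}(u)-\E_n(u)\bigr)^{1/2}.
\end{equation}
The last term tends to $0$, and $\sigma_n(u)\le\E(u)^{1/2}$ is bounded. Taking upper
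limits shows that $\sigma_n(u)\to0$.

Let $A_n$ be the union of the $n$-cells $K\cap T$ with $e_T(u)>1/M_n$. By
Lemma~\ref{lem:lower} and the inequality $a\wedge b\le\sqrt{ab}$,
\begin{equation}\label{eq:separation}
\begin{split}
m(A_n)+\muu(K\setminus A_n)&\le\sum_{T\in\T_n}\Bigl(e_T(u)\wedge\frac1{M_n}\Bigr)+\E(u)-\E_n(u)\\
&\le\sigma_n(u)+\E(u)-\E_n(u)\longrightarrow0.
\end{split}
\end{equation}
Choose a subsequence with $\sum_jm(A_{n_j})<\infty$, and put $A:=\limsup_jA_{n_j}$. Then
$m(A)=0$ and $\muu(K\setminus A)\le\liminf_j\muu(K\setminus A_{n_j})=0$.
\end{proof}

\begin{rmk}
Suppose that $u$ is piecewise harmonic, that is, $\E(u)=\E_k(u)$ for some $k$. Then
\eqref{eq:recursion} and \eqref{eq:separation} give a rate which is uniform in $\bl$:
\[
m(A_n)+\muu(K\setminus A_n)\le(\tfrac{71}{72})^{n-k}\E(u)^{1/2}\qquad(n\ge k).
\]
\end{rmk}

\section{Arbitrarily slow decay of \texorpdfstring{$\Psi(r)/r^2$}{Psi(r)/r2}}\label{sec:slow}

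It remains to choose $\bl$. By \eqref{eq:tau}, if $\sum_nl_n^{-1}<\infty$ then
$\Psi_{\bl}(r)/r^2$ is of order $2^{-n}$ on $[a_n,a_{n-1}]$. As in \cite{Kaj}, we
therefore place $a_n$ near $\eta^{-1}(2^{-n})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
Put $s_n:=\eta^{-1}(2^{-n})$. By \eqref{eq:eta}, $s_n/s_{n-1}\to0$. So there is $n_0\ge1$
such that $5s_n\le s_{n-1}$ and $s_n\le5^{-n}$ for all $n\ge n_0$. Let $a_n:=5^{-n}$ for
$0\le n<n_0$, and for $n\ge n_0$ let $a_n$ be the integer power of $5$ in $[s_n,5s_n)$.
This sequence is strictly decreasing, so each $l_n:=a_{n-1}/a_n$ is an integer $\ge5$.

For $n>n_0$ we have $l_n^{-1}\le5s_n/s_{n-1}$, so $\sum_nl_n^{-1}<\infty$. Hence
$\tau_n\asymp2^{-n}$ in \eqref{eq:tau}, and $\beta=2$ in Definition~\ref{dfn:Psi}. If
$n>n_0$ and $a_n\le r\le a_{n-1}$, then $s_n\le r\le s_{n-2}$. Thus
$2^{-n}\le\eta(r)\le2^{2-n}$, and $\Psi_{\bl}(r)\asymp\Psi_\eta(r)$ by \eqref{eq:tau}.
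The two functions are also comparable on $[a_{n_0},1]$, by continuity, and they are equal
on $[1,\infty)$. So $\Psi_{\bl}\asymp\Psi_\eta$ on $(0,\infty)$, and
Theorem~\ref{thm:HK} gives $\fHKE(\Psi_\eta)$.

Now let $\Psi$ be a homeomorphism of $[0,\infty)$ with $\Psi(r)/r^2\to0$ as
$r\downarrow0$. Put $t_0:=1$, and for $n\ge1$ choose $t_n\in(0,2^{-n}t_{n-1}]$ so that
$\Psi(r)/r^2\le2^{-n-1}$ on $(0,t_n]$. Let $\eta$ be the piecewise affine homeomorphism of
$[0,1]$ with $\eta(t_n)=2^{-n}$. It satisfies \eqref{eq:eta}. For $n\ge1$ and
$r\in[t_{n+1},t_n]$ we have $\eta(r)\ge2^{-n-1}\ge\Psi(r)/r^2$. On $[t_1,1]$ we have
$\eta\ge\frac12$, while $\Psi(r)/r^2$ is bounded.
\end{proof}

\begin{exmp}
The iterated logarithms of \cite[Example 5.4]{Kaj} can be checked directly. Let $\eta_k$ be
the $k$-fold composition of $r\mapsto1/\log(e-1+r^{-1})$, and let $\varphi_k$ be the
$k$-fold composition of $\varphi(y):=e^y-e+1$. Then $\eta_k^{-1}(1/y)=1/\varphi_k(y)$ for
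$y\ge1$. On $[1,\infty)$ the ratio $\varphi(y)/y$ is increasing, so
\[
\varphi_k(2y)/\varphi_k(y)\ge\varphi(2y)/\varphi(y)\ge e^y.
\]
The $n$th term of \eqref{eq:eta} for $\eta_k$ is therefore at most $\exp(-2^{n-1})$. Hence,
for every $k\ge1$, some thin scale irregular Sierpi\'nski gasket satisfies
$\fHKE(\Psi_{\eta_k})$, and all of its energy measures are singular.
\end{exmp}

\end{document}
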